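# Critical states of transient chaos on fractal sets and their basins of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expanding one-dimensional maps with escape are considered. Every proper closed invariant subset $S$ of the repeller, and not only a fixed point, is shown to carry a continuum of critical conditionally invariant measures. Their densities are bounded by a multiple of $\mathrm{dist}(x,S)^{\sigma-1}$. The escape rates and the threshold $\sigma_c$ are given by the pressure of $S$, and the natural measures obey $\kappa=\sigma\lambda-K$, where the entropy $K$ can be positive. For a fixed point, all limiting states and their exact basins of attraction are found among the densities that are uniformly regular on a logarithmic scale. At $\sigma_c$ the critical and normal states are shown to coexist along single trajectories.

## I. INTRODUCTION

A trajectory of a transiently chaotic system moves irregularly for some time and then escapes. Two measures describe the long survivors. The conditionally invariant measure [1] gives their present position, and the natural measure on the repeller [2] gives their time averages. For continuous positive ensembles in expanding Markov maps both are unique [1,3]. The escape rate is then $\kappa=\lambda-K$, where $\lambda$ is the Liapunov exponent and $K$ the Kolmogorov–Sinai entropy. This picture extends to Hölder ensembles in many non-Markov maps [4].

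Singular ensembles behave differently. Kaufmann, Németh and Szépfalusy [5], continuing the work in [6], studied two-branch maps with initial measures scaling as $x^\sigma$ at the fixed point $0$. For each $\sigma$ below a threshold they found a conditionally invariant measure with the same scaling. They called it critical, and showed that its natural measure sits at the fixed point. They gave scaling conditions for convergence, but regarded the full basins of attraction as out of reach.

Demers and Young [7] later constructed uncountably many absolutely continuous conditionally invariant measures for every escape rate. The questions that remain are therefore which singularities produce which states, and which ensembles converge to them. Dependence on the initial density has been analyzed for neutral fixed points [8] and for Markov chains. In subcritical branching processes, regular variation governs the domains of attraction [9] and periodic functions label the quasi-stationary laws [10]; these are the models for our Theorem 4. Families of such laws and partial descriptions of their basins have recently been obtained for random walks [11,12].

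Here the fixed point of [5] is replaced by an arbitrary closed invariant set $S$. For every $S$ we obtain the critical states, their escape rates, the sharp threshold and a generalized Kantz–Grassberger relation. Convergence to a critical state is proven when $S$ is a mixing subshift of finite type. For the fixed point we solve the basin problem, with no scaling assumption, in a class of densities whose regularity condition cannot simply be dropped.

The map $f$ sends each of $N\ge2$ disjoint closed subintervals $I_0,\dots,I_{N-1}$ of $I=[0,1]$ monotonically onto $I$. Trajectories escape from the remaining set $H$, the hole. The inverse branches $\phi_a$ have nonvanishing $\alpha$-Hölder derivatives; infinite slopes of $f$ are treated in Sec. IV. For a word $w=w_1\dots w_n$ let $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$, and call $I_w=\phi_w(I)$ a cylinder of length $|w|=n$. We assume $|I_w|\le Cq^{|w|}$ with $q<1$. The union of the cylinders of length $n$ is $I^{(n)}$, and the repeller is $\mathcal R=\bigcap_nI^{(n)}$.

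The letters $c,C$ denote positive constants independent of times, words and points, and $\asymp$ means equality up to such factors. The usual distortion bounds read

$$|\phi_w'|\asymp|I_w|,\qquad |I_{ww'}|\asymp|I_w||I_{w'}|,\qquad \left|\log\frac{\phi_w'(x)}{\phi_w'(y)}\right|\le C|x-y|^\alpha .\tag{1}$$

A measure $\mu$ with density $\rho$ evolves by the Frobenius–Perron operator $L$:

$$L^n\rho=\sum_{|w|=n}L_w\rho,\qquad L_w\rho=|\phi_w'|\,\rho\circ\phi_w,\qquad Z_n=\int L^n\rho=\mu(I^{(n)}).\tag{2}$$

We say that $\rho$ is attracted to a measure if $L^n\rho/Z_n$ converges weakly to it. A probability density is conditionally invariant, with escape rate $\kappa$, if $L\rho=e^{-\kappa}\rho$.

We use the Ruelle–Perron–Frobenius theorem [1,3,13]. There are $\theta=e^{-\kappa_1}<1$, a positive continuous probability density $h$, and a measure $\ell$ with support $\mathcal R$ and $\ell(h)=1$, such that

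$$\theta^{-n}L^ng\to\ell(g)\,h\quad\text{uniformly}\tag{3}$$

for every continuous $g$. By compactness, this is uniform over bounded sets of Hölder functions. The measure $\mu_1=h\,dx$ is the normal state. The measure $\nu_1=h\ell$ is ergodic and satisfies $\nu_1(I_w)\asymp\theta^{-|w|}|I_w|$. It is the only invariant probability maximizing $K(\nu)-\lambda(\nu)$, where $\lambda(\nu)=\int\log|f'|\,d\nu$, and the maximum is $-\kappa_1$. We call a conditionally invariant measure *critical* if $\kappa<\kappa_1$.

For a conditionally invariant $\mu$ put

$$\nu_n=e^{n\kappa}\mu(\,\cdot\cap I^{(n)}),\qquad \bar\nu_n=\frac1n\sum_{k=1}^n\nu_k .\tag{4}$$

The natural measure is $\lim\nu_n$, when this exists. In general we call the limit points of $\bar\nu_n$ the *averaged natural measures*. They are invariant, because $f$ maps $\nu_k$ to $\nu_{k-1}$.

Section II constructs the critical states, and Sec. III determines basins of attraction. Section IV carries the results over to maps with infinite slopes. Natural measures and the threshold case are the subject of Sec. V, and Sec. VI gives examples.

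## II. CONDITIONALLY INVARIANT MEASURES

Let $S$ be a nonempty closed set with $f(S)\subset S\subsetneq\mathcal R$, and let $d(x)=\mathrm{dist}(x,S)$. A word $w$ is *allowed* if $I_w$ meets $S$. Subwords of allowed words are allowed. An *exit word* is one that is not allowed although all its proper prefixes are. The exit cylinders are disjoint and cover $\mathcal R\setminus S$. Let $S_n$ and $E_n$ be the unions of the allowed and of the exit cylinders of length $n$.

Let $Q_n(\sigma)$ be the sum of $|I_w|^\sigma$ over allowed words of length $n$. Since $Q_{n+k}\le CQ_nQ_k$, the pressure

$$P(\sigma)=\lim_{n\to\infty}\frac1n\log Q_n(\sigma)=\max_\nu\,[K(\nu)-\sigma\lambda(\nu)]\tag{5}$$

exists, and $Q_n\ge ce^{nP}$. The second equality is the variational principle [14], with $\nu$ ranging over invariant probabilities on $S$. The function $P$ is continuous and strictly decreasing, with $P(0)\ge0$. Moreover $P(1)<-\kappa_1$, because $\nu_1$ is not carried by $S$. Hence unique numbers $0\le D<\sigma_c<1$ are defined by

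$$P(D)=0,\qquad P(\sigma_c)=-\kappa_1 .\tag{6}$$

A point of $\mathcal R$ outside $I_w$ is at distance at least $c|I_w|$ from $I_w$, since a gap in one of the cylinders containing $I_w$ separates them. It follows that

$$d\asymp|I_u|\ \text{ on each exit cylinder } I_u,\qquad d(\phi_wy)\ge c|I_w|\,d(y)\ \text{ for all }w,y.\tag{7}$$

For the second bound, take a point $z\in S$ nearest to $\phi_wy$. If $z\notin I_w$, use the separation just noted. If $z\in I_w$, use $f^{|w|}z\in S$ and (1).

An integrable function $\rho>0$ on $I\setminus S$ is called *tame* if, for some $0<\gamma\le\alpha$,

$$|\log\rho(x)-\log\rho(y)|\le C\left(\frac{|x-y|}{\min\{d(x),d(y)\}}\right)^{\gamma}\qquad(x,y\notin S).\tag{8}$$

An integrable function $g\,d^{\sigma-1}$ with $g$ positive and Hölder is tame. By (1) and (7), the functions $L_w\rho$ satisfy (8) with one constant for all $w$, and so do their positive linear combinations. A uniformly tame family with bounded integrals is bounded and equicontinuous on compact subsets of $I\setminus S$. Its pointwise limits are either tame or identically zero.

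Let $\rho$ be tame. Extending the splitting used in [5], we sort trajectories by the step at which they cease to follow $S$:

$$L^n\rho=v_n+r_n,\qquad v_n=L^n(\rho1_{S_n}),\qquad r_n=\sum_{k=1}^nL^{n-k}s_k,\qquad s_k=L^k(\rho1_{E_k}).\tag{9}$$

Put $m_n=\mu(S_n)=\int v_n$ and $b_k=\mu(E_k)=\int s_k$, so that $b_k\le m_{k-1}$. By (7) and (8), $\log L_u\rho$ is Hölder on $I$, uniformly over exit words $u$. Thus $s_k\asymp b_k$, and the Hölder norm of $s_k$ is at most $Cb_k$. Equation (3) now gives

$$r_n\asymp Y_n:=\sum_{k=1}^nb_k\theta^{n-k},\qquad Z_n\asymp m_n+Y_n,\qquad Y_n\ge c\theta^n\ \text{ for large }n.\tag{10}$$

Fix also a word $u_0$, of length $p$, that is not allowed. If $w$ is allowed and $|w|=n$, then $I_{wu_0}$ lies in an exit cylinder of length between $n+1$ and $n+p$. Therefore

$$\int_{I_{u_0}}v_n\le b_{n+1}+\dots+b_{n+p}.\tag{11}$$

**Theorem 1.** *The following holds for every such $S$.*

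*(a) A tame conditionally invariant measure is either $\mu_1$ or critical.*

*(b) For $D<\sigma\le1$ the density $d^{\sigma-1}$ is integrable and has escape rate*

$$\kappa_\sigma=-\lim_{n\to\infty}\frac1n\log Z_n=\min\{-P(\sigma),\kappa_1\}.\tag{12}$$

*No conditionally invariant measure with density $O(d^{\sigma-1})$ has a smaller escape rate.*

*(c) For $D<\sigma<\sigma_c$ there is a tame conditionally invariant measure with density $O(d^{\sigma-1})$ and escape rate $-P(\sigma)$.*

To prove (a), note that (10) gives $\kappa\le\kappa_1$. If equality holds, then $\sum_kb_k\theta^{-k}<\infty$. By (3) and dominated convergence, $\theta^{-n}r_n$ tends to a multiple $c_1h$ of $h$. Hence $\theta^{-n}v_n\to\rho-c_1h$. By (11) this limit has zero integral over $I_{u_0}$. As a limit of uniformly tame functions it must vanish identically, so $\rho=h$.

For (b) take $\rho=d^{\sigma-1}$. We claim that

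$$\mu(I_w)\le C|I_w|^\sigma\ \text{ for all }w,\qquad \mu(I_w)\ge|I_w|^\sigma\ \text{ for allowed }w.\tag{13}$$

The lower bound follows from $d\le|I_w|$ on an allowed cylinder. A cylinder that is not allowed lies in an exit cylinder, and (7) gives the upper bound for it.

Now let $w$ be allowed. Up to the null set $S$, the cylinder $I_w$ is the union, over allowed words $ww'$, of the sets $\phi_{ww'}(H)$ and the exit cylinders $I_{ww'a}$. Each $\phi_{ww'}(H)$ consists of at most $N+1$ intervals, on which $d$ is at least the distance to the endpoints. Every piece thus has mass at most $C|I_{ww'}|^\sigma$. The total is at most $C|I_w|^\sigma\sum_jQ_j(\sigma)$, and the series converges because $P(\sigma)<0$. This proves (13).

Consequently $m_n\asymp Q_n$ and $b_k\le CQ_{k-1}$, and (10) gives (12). The last assertion of (b) follows by comparison of densities.

For (c) keep $\rho=d^{\sigma-1}$. Equation (7) gives $v_n\le CQ_nd^{\sigma-1}$, and (10) gives $r_n\le CZ_n$. Hence $L^n\rho\le CZ_nd^{\sigma-1}$. We use Abel means, as in Patterson's construction [15]:

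$$\rho_\zeta=\frac{\sum_{n\ge0}\zeta^nL^n\rho}{\sum_{n\ge0}\zeta^nZ_n},\qquad 0<\zeta<e^{-P(\sigma)}.$$

The denominator is finite by (12). It diverges as $\zeta\uparrow e^{-P}$, since $Z_n\ge ce^{nP}$. The $\rho_\zeta$ are uniformly tame probability densities bounded by $Cd^{\sigma-1}$. Along a sequence $\zeta\uparrow e^{-P}$ they therefore converge in $L^1$ to a tame probability density $\rho_*$ with the same bound. Finally,

$$\zeta L\rho_\zeta=\rho_\zeta-\rho\Big/\sum_n\zeta^nZ_n$$

yields $L\rho_*=e^{P}\rho_*$. This completes the proof.

As $\sigma$ runs through $(D,\sigma_c)$, the escape rate runs through $(0,\kappa_1)$. Part (b) shows that the exponent $\sigma$ in (c) cannot be increased. Parts (a) and (b) show that the threshold is sharp: $\mu_1$ is the only tame conditionally invariant measure with density $O(d^{\sigma_c-1})$.

We turn to convergence. Suppose that $\rho$ is tame, that $m_{n+1}/m_n\to\Lambda>\theta$, and that $v_n/m_n\to V$ in $L^1$. Then

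$$\frac{L^n\rho}{m_n}\to V+\sum_{j\ge0}\Lambda^{-j}L^js\quad\text{in }L^1,\qquad s=\Lambda^{-1}LV-V.\tag{14}$$

Indeed, $s_n=Lv_{n-1}-v_n$, so $s_n/m_n\to s$ in $L^1$. This sequence is bounded in Hölder norm, so $s$ is Hölder and the series converges uniformly. For $\theta<\Lambda'<\Lambda$, the term $L^js_{n-j}/m_n$ of (9) is bounded by $C\theta^jm_{n-j-1}/m_n\le C(\theta/\Lambda')^j$. Dominated convergence proves (14). The limit is an eigenfunction of $L$ with eigenvalue $\Lambda$.

For the rest of this section let $S$ be *mixing and of finite type*. This means that $S$ consists of the points whose itineraries avoid a finite list of words of length at most $M+1$, and that $f|_S$ is topologically mixing. A fixed point is an example. For the operator

$$\mathcal Mg(z)=\sum_{x\in S,\ fx=z}|f'(x)|^{-\sigma}g(x)$$

on $S$, the Ruelle–Perron–Frobenius theorem [13] states that

$$e^{-nP}\mathcal M^ng\to\ell_S(g)\,h_S\quad\text{uniformly}\tag{15}$$

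for continuous $g$. Here $h_S>0$ is continuous and $\ell_S(h_S)=1$. The measure $\nu_S=h_S\ell_S$ is ergodic, is the unique maximizer in (5), and satisfies $\nu_S(I_w)\asymp e^{-|w|P}|I_w|^\sigma$ for allowed $w$. These objects depend on $\sigma$.

**Theorem 2.** *Let $S$ be mixing and of finite type, and let $D<\sigma<\sigma_c$. There is a positive continuous function $g_\sigma$ on $I$, equal to $h_S$ on $S$, such that for every continuous $g$*

$$e^{-nP}L^n(g\,d^{\sigma-1})\to\ell_S(g)\,g_\sigma d^{\sigma-1}\quad\text{in }L^1.\tag{16}$$

*Thus the probability $\mu_\sigma$ with density proportional to $g_\sigma d^{\sigma-1}$ is conditionally invariant with escape rate $-P(\sigma)$. It attracts $g\,d^{\sigma-1}$ for every positive continuous $g$.*

The proof rests on the fact that near $S$ the map multiplies $d$ by its slope. Precisely, let $w'w$ be allowed, with $|w|=j$ large, and let $x\in I_w$. Then

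$$d(\phi_{w'}x)=|\phi_{w'}'(x)|\,d(x)\,[1+O(q^{\alpha j})].\tag{17}$$

To see this, let $\bar w$ be $w$ with its last $j_1$ letters removed. We have $d(x)\le|I_w|\le Cq^{j_1}|I_{\bar w}|$, while points of $S$ outside $I_{\bar w}$ are at distance at least $c|I_{\bar w}|$. For a fixed large $j_1$, the points of $S$ nearest to $x$ therefore lie in $I_{\bar w}$. Likewise, those nearest to $\phi_{w'}x$ lie in $I_{w'\bar w}$. If $j\ge M+j_1$, the finite type property gives $S\cap I_{w'\bar w}=\phi_{w'}(S\cap I_{\bar w})$. By (1), $|\phi'_{w'}|$ is constant on $I_{\bar w}$ up to a factor $1+O(q^{\alpha j})$, and (17) follows.

First let $g$ be positive and $\gamma$-Hölder, and put $\rho=g\,d^{\sigma-1}$. Choose a point $z_w\in S\cap I_w$ for each allowed $w$. By (17),

$$L_{w'w}\rho=|\phi_{w'}'(z_w)|^\sigma g(\phi_{w'}z_w)\,L_w(d^{\sigma-1})\,[1+O(q^{\gamma j})].$$

Summing the first two factors over all $w'$ of length $n-j$ with $w'w$ allowed gives $\mathcal M^{n-j}g(z_w)$. Define

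$$V_j=e^{-jP}\sum_{w\text{ allowed},\ |w|=j}h_S(z_w)\,L_w(d^{\sigma-1}).\tag{18}$$

By (15), for fixed $j$ and large $n$ the ratio $e^{-nP}v_n/[\ell_S(g)V_j]$ equals $1+O(q^{\gamma j})$, uniformly off $S$. Its numerator does not depend on $j$, so $\log V_j$ is uniformly Cauchy. With $V=\lim V_j$ we obtain

$$e^{-nP}v_n/V\to\ell_S(g)\quad\text{uniformly on }I\setminus S.\tag{19}$$

By (7), $V\le Cd^{\sigma-1}$, so $e^{-nP}v_n$ also converges in $L^1$. Up to this point only $D<\sigma<1$ has been used.

Next let $y\notin S$ tend to $z\in S$, and consider $L_w(d^{\sigma-1})(y)/d(y)^{\sigma-1}$. If $\phi_wz\notin S$, this tends to zero because $\sigma<1$. If $\phi_wz\in S$, the finite type property shows that $\phi_w$ maps a neighborhood of $z$ in $S$ onto a neighborhood of $\phi_wz$ in $S$. The ratio then tends to $|\phi_w'(z)|^\sigma$. So $V_j/d^{\sigma-1}$ extends to a positive continuous function on $I$. Its values on $S$ tend to $h_S$ as $j\to\infty$, since $\mathcal M^jh_S=e^{jP}h_S$. Therefore $V/d^{\sigma-1}$ extends to a positive continuous function equal to $h_S$ on $S$.

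For $\sigma<\sigma_c$ we may apply (14) with $\Lambda=e^P$. It adds to $V$ a nonnegative continuous function, whose quotient by $d^{\sigma-1}$ vanishes on $S$. This proves (16) for positive Hölder $g$. The case $g=1$ shows that the left side of (16) has $L^1$ norm at most $C\|g\|_\infty$. Linearity and uniform approximation give the general case.

## III. BASINS OF ATTRACTION

The basin of the normal state can be described for every $S$.

**Theorem 3.** *A tame density is attracted to $\mu_1$ if and only if*

$$m_n/Y_n\to0.\tag{20}$$

*The convergence then holds in $L^1$.*

Assume (20). The weights $b_{n-j}\theta^j/Y_n$, $0\le j<n$, sum to one. Each of them tends to zero, since $b_{n-j}\le m_{n-j-1}$ and $Y_n\ge\theta^{j+1}Y_{n-j-1}$. By (3),

$$L^js_{n-j}=\theta^j\,[\ell(s_{n-j})h+o(b_{n-j})]\qquad(j\to\infty),$$

uniformly in $n$. Hence $r_n=c_nh+o(Y_n)$ with numbers $c_n\asymp Y_n$. Also $\int v_n=o(Y_n)$, which proves convergence in $L^1$.

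Conversely, suppose that the normalized iterates $\hat\mu_n$ tend weakly to $\mu_1$. Then $Z_{n+j}/Z_n\to\theta^j$. Since $f^n(S_{n+j})\subset S_j$, we have $m_{n+j}\le Z_n\hat\mu_n(S_j)$. Therefore

$$\limsup_{n\to\infty}\,m_n/Z_n\le\theta^{-j}\mu_1(S_j)\le C\theta^{-j}Q_j(1).$$

The right side tends to zero as $j\to\infty$, because $P(1)<-\kappa_1$. By (10), this gives (20) and ends the proof.

In particular, $d^{\sigma-1}$ is attracted to $\mu_1$ whenever $\sigma_c<\sigma\le1$.

Now let $\phi_0(0)=0$ and $S=\{0\}$, as in [5]. With $\lambda_0=\log f'(0)$ we have $P(\sigma)=-\sigma\lambda_0$, $D=0$ and $\sigma_c=\kappa_1/\lambda_0$. Tameness now means that $\log\rho(e^{-y})$ is uniformly Hölder on unit intervals of $y\ge0$. A sufficient condition is $x|\rho'|\le C\rho$.

Write $F(x)=\mu([0,x])$ and $x_n=\phi_0^n(1)$, so that $m_n=F(x_n)$. A positive function $\mathcal L$ is slowly varying if $\mathcal L(tx)/\mathcal L(x)\to1$ as $x\to0$, for every $t>0$. For measurable $\mathcal L$ this convergence is locally uniform in $t$ [16].

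A *profile of index $\sigma>0$* is a function $G$ on $(0,1]$ with tame derivative such that

$$G\circ\phi_0=e^{-\sigma\lambda_0}G,\qquad G(1)=1.\tag{21}$$

In the linearizing coordinate $\chi=\lim e^{n\lambda_0}\phi_0^n$, which satisfies $\chi(x)\sim x$, this says that $G=\chi^\sigma\Pi(\log\chi)$ with $\Pi$ of period $\lambda_0$. For $\sigma<\sigma_c$ let $\mu_G$ be the probability with density proportional to

$$G'+\sum_{j\ge0}e^{(j+1)\sigma\lambda_0}L^j\sum_{a\ne0}L_aG'.\tag{22}$$

We also admit $G\equiv1$ as the profile of index $0$, with $\mu_G=\delta_0$.

**Theorem 4.** *Let $S=\{0\}$ and let $\rho$ be tame. Its normalized iterates converge weakly if and only if one of the following holds.*

*(i) The function*

$$U(x)=\int_x^1t^{-\sigma_c}\,dF(t)\tag{23}$$

*is slowly varying. The limit is then $\mu_1$.*

*(ii) The function $F/G$ is slowly varying for some profile $G$ of index $0\le\sigma<\sigma_c$. The limit is then $\mu_G$.*

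*Except when the limit is $\delta_0$, the convergence holds in $L^1$. The tame conditionally invariant measures are exactly $\mu_1$ and the $\mu_G$ with $0<\sigma<\sigma_c$, and these are all different.*

We first identify (i) with (20). Tameness gives $b_k\asymp m_{k-1}-m_k$, and $x_k^{\sigma_c}\asymp\theta^k$. Hence $\theta^{-n}Y_n\asymp U(x_n)$. By monotonicity of $F$ and $U$, condition (20) is equivalent to $x^{-\sigma_c}F(x)=o(U(x))$.

We now use Lévy's criterion [16, Sec. XVII.5]. The truncated moment $E[X^2;X\le y]$ of a positive random variable is slowly varying at infinity if and only if $y^2\,\mathrm{Prob}(X>y)$ is negligible compared with it. Applied to $X=t^{-\sigma_c/2}$, this shows that (20) is equivalent to (i).

Assume (ii), and put $\Lambda=e^{-\sigma\lambda_0}$. For fixed $x$ we have $\phi_0^n(x)\asymp x_n$, so (21) gives

$$F(\phi_0^nx)/m_n\to G(x),\qquad m_{n+1}/m_n\to\Lambda.\tag{24}$$

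The left side of the first relation is the distribution function of $v_n/m_n$. If $\sigma>0$, uniform tameness implies that $v_n/m_n\to G'$ locally uniformly. Both sides are probability densities, so the convergence holds in $L^1$, and (14) gives (22). If $\sigma=0$, then $v_n/m_n\to\delta_0$ and $b_k=o(m_k)$. The domination used for (14) gives $Y_n=o(m_n)$, so the limit is $\delta_0$.

Conversely, suppose that the normalized iterates converge, and let $F_n$ be their distribution functions. By uniform tameness the limit has no atom in $(0,1]$. Thus $F_n(x)$ converges for every $x>0$, and $Z_{n+1}/Z_n$ converges to some $\Lambda\le1$. By (10), $\Lambda\ge\theta>e^{-\lambda_0}$.

Since $r_n\le CZ_n$, Eq. (9) gives $F_n(x)=F(\phi_0^nx)/Z_n+O(x)$. Using this at time $n-j$ and at the point $\phi_0^jx$, we find

$$\frac{F(\phi_0^nx)}{Z_n}=\frac{Z_{n-j}}{Z_n}\left[F_{n-j}(\phi_0^jx)+O(e^{-j\lambda_0})\right].$$

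As $n\to\infty$, the upper and lower limits of the left side differ by $O((e^{-\lambda_0}/\Lambda)^j)$, for every $j$. The left side therefore converges to a function $\Gamma(x)$, which satisfies $\Gamma\circ\phi_0=\Lambda\Gamma$.

If $\Gamma(1)=0$, then (20) holds and we are in case (i). Otherwise $m_n\asymp Z_n$, and (24) holds with $G=\Gamma/\Gamma(1)$. By tameness it holds locally uniformly on $(0,1]$.

The value $\Lambda=\theta$ is then impossible. It would give $b_k\asymp m_k$, and hence $Y_n/m_n\to\infty$, contrary to $Y_n\le CZ_n$. So $\Lambda=e^{-\sigma\lambda_0}$ with $0\le\sigma<\sigma_c$. If $\sigma=0$, monotonicity gives $G\equiv1$. If $\sigma>0$, then $G'$ is a nonzero limit of the uniformly tame functions $v_n/m_n$, so $G$ is a profile. Equation (24) says that $(F/G)(\phi_0^nx)/(F/G)(x_n)\to1$ locally uniformly, which is slow variation of $F/G$. This is case (ii).

A conditionally invariant measure is its own limit, so every tame one is in the list. Conversely, $\mu_G$ is the limit of the iterates of $G'$, and so it is tame and conditionally invariant. Finally, $\mu_G([0,x])=cG(x)+O(x)$ and $\sigma<1$, so $\mu_G$ determines $G$. The theorem is proven.

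The measures $\mu_\sigma$ of [5] are those with constant $\Pi$. A tame density is attracted to $\mu_\sigma$ exactly when $F(x)/x^\sigma$ is slowly varying. Each critical escape rate also belongs to an infinite-dimensional family of log-periodic states. The classification parallels that of the stable, semistable and Gaussian laws, with $\sigma_c$ in the role of the exponent $2$.

Some uniformity such as (8) is needed. Take a smooth tame density whose limit is not $\delta_0$. In each interval $(x_{k+1},x_k]$ choose a set $\phi_w(H)$ with $|w|=n_k$, and add there a smooth bump of mass $m_{k+1}/k!$. The density stays smooth on $(0,1]$, and $F$ changes by a factor tending to one.

If $n_k$ grows fast enough, the $k$th bump carries almost all the mass surviving at time $n_k$. At that time it lies in the hole, so convergence to the former limit is destroyed. No criterion based on the asymptotics of $F$ can therefore cover all smooth densities.

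## IV. CONJUGATION

In [5] the map has two branches, with $\phi_0(0)=0$ and $\phi_1(0)=1$, and its slope may be infinite at $1$ and at the edges of the hole. We take these singularities in the form

$$\phi_0'(x)=(1-x)^{\psi-1}B_0(x),\qquad-\phi_1'(x)=x^{\omega-1}(1-x)^{\psi-1}B_1(x).\tag{25}$$

Here $\psi,\omega\ge1$, the $B_a$ are positive and Hölder, and $\sup|\phi_a'|<1$. The idea of removing the singularities by conjugation is from [5]. We check that the conjugated map meets our hypotheses.

Let $\beta=\psi\omega$, and let $W$ be the homeomorphism of $I$ with $W'(x)=c\,x^{\beta-1}(1-x)^{\psi-1}$. The branches $\tilde\phi_a=W\circ\phi_a\circ W^{-1}$ satisfy

$$|\tilde\phi_0'(W(x))|=B_0(x)\left(\frac{\phi_0(x)}x\right)^{\beta-1}(1-\phi_0(x))^{\psi-1},$$

$$|\tilde\phi_1'(W(x))|=B_1(x)\,\phi_1(x)^{\beta-1}\left(\frac{1-\phi_1(x)}{x^\omega}\right)^{\psi-1}.$$

The two quotients are positive and Hölder, as one sees by writing them as

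$$\int_0^1\phi_0'(tx)\,dt\qquad\text{and}\qquad\int_0^1t^{\omega-1}(1-tx)^{\psi-1}B_1(tx)\,dt.$$

Since $W^{-1}$ is Hölder, the $\tilde\phi_a'$ are Hölder and nonvanishing. Since $W$ is Lipschitz, the new cylinders shrink exponentially. All our theorems thus apply to the conjugated map, for which $\tilde\lambda_0=\beta\lambda_0$. Its normal state pulls back to the measure called $\mu_\beta$ in [5], with escape rate $\kappa_\beta$.

Let $\rho>0$ be integrable with $x(1-x)|\rho'|\le C\rho$. This allows singularities at both ends of $I$. In the new coordinate its first iterate has density

$$L\rho/W'\ \propto\ x^{1-\beta}\left[B_0\,\rho\circ\phi_0+x^{\omega-1}B_1\,\rho\circ\phi_1\right].$$

This is tame for $S=\{0\}$, because $\log\rho\circ\phi_a$ has derivative $O(1/x)$. Since $W(x)\sim c\,x^\beta$, slow variation is unaffected and indices are multiplied by $\beta$ on returning to $x$.

The convergence criteria of Theorem 4 therefore hold for the maps (25) and all such $\rho$. One uses $\sigma_c=\kappa_\beta/\lambda_0$, the pulled-back profiles and $\mu_\beta$ in place of $\mu_1$. The function $F$ is replaced by $F(\phi_0x)+\mu([\phi_1x,1])$, the distribution function of the first iterate.

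## V. PROPERTIES OF THE NATURAL MEASURE

We return to the setting of Sec. II. The concentration at the fixed point found in [5] is a special case of the following statement.

**Theorem 5.** *Let $\mu$ be critical, with density bounded on compact subsets of $I\setminus S$. Then each averaged natural measure $\nu$ is carried by $S$. If the density is $O(d^{\sigma-1})$ with $D<\sigma\le1$, then $\kappa\ge\sigma\lambda(\nu)-K(\nu)$. For the measures of Theorem 1(c),*

$$\kappa=\sigma\lambda(\nu)-K(\nu),\tag{26}$$

*and $\nu$ is a maximizer in (5). For $\mu_\sigma$ of Theorem 2, the natural measure exists and equals $\nu_S$.*

On an exit cylinder $I_u$ the density is bounded, so $\nu_n(I_u)\le C_ue^{n\kappa}\theta^n\to0$. These cylinders cover $\mathcal R\setminus S$, which proves the first claim.

For the inequality, let $\mathcal H_n$ be the entropy of the probabilities $\nu_n(I_w)$, $|w|=n$. By (13), $\nu_n(I_w)\le Ce^{n\kappa}|I_w|^\sigma$. The images of $\nu_n$ under $f^0,\dots,f^{n-1}$ have mean $\bar\nu_n$. Together with (1), this gives

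$$\mathcal H_n\ge-n\kappa+n\sigma\int\log|f'|\,d\bar\nu_n-C.$$

We bound $\mathcal H_n$ from above as in Misiurewicz's proof of the variational principle [14]. Fix $l$ and cut the words into blocks of length $l$, averaging over the $l$ possible offsets. Subadditivity and concavity of entropy bound $\mathcal H_n/n$, up to $o(1)$, by $1/l$ times the entropy of $\bar\nu_n$ on cylinders of length $l$.

Pass to a subsequence with $\bar\nu_n\to\nu$, and then let $l\to\infty$. The result is $K(\nu)\ge-\kappa+\sigma\lambda(\nu)$. If $\kappa=-P(\sigma)$, the reverse inequality follows from (5), and (26) is proven.

Finally, for $\mu_\sigma$ and any continuous observable $A$, apply (16) to $g=Ag_\sigma$ and to $g=g_\sigma$. The quotient of the integrals gives $\int A\,d\nu_n\to\ell_S(Ah_S)=\int A\,d\nu_S$. This completes the proof.

Equation (26) has the form of both relations quoted in [5]. A fixed point gives $\kappa=\sigma\lambda$ with $K=0$, and the normal state corresponds to $\sigma=1$. If the power-law bound is dropped, nothing beyond invariance restricts the natural measure of a critical state.

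**Theorem 6.** *Let $\nu$ be any invariant probability on $\mathcal R$, and let $0<\kappa<\kappa_1$. There is a conditionally invariant measure with escape rate $\kappa$ and natural measure $\nu$, whose density is positive and continuous off the support of $\nu$.*

We adapt the pull-back construction of [7] (see also [17]). Take a continuous probability density $\eta$ with compact support in $(0,1)$ and $\ell(\eta)>0$. Let $\eta_w$ be the density of its image under $\phi_w$. Put

$$\xi_k=\sum_{|w|=k}\nu(I_w)\,\eta_w,\qquad\xi_{-k}=L^k\eta\qquad(k\ge0).$$

Invariance of $\nu$ gives $L\xi_k=\xi_{k-1}$ for all integers $k$. With $\Lambda=e^{-\kappa}$, the function $\rho=\sum_k\Lambda^k\xi_k$ therefore satisfies $L\rho=\Lambda\rho$. By (3), the terms with $k\le0$ converge uniformly to a positive function. Those with $k>0$ have an integrable sum, which is locally finite off the support of $\nu$.

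Put $a_k=\int\xi_k$. If $|w|\le\min\{k,n\}$, the integral of $\xi_k$ over $I_w\cap I^{(n)}$ is exactly $\nu(I_w)a_{k-n}$. Hence, for $n\ge|w|$,

$$|\nu_n(I_w)-\nu(I_w)|\le\frac{1}{\int\rho}\sum_{k<|w|}\Lambda^{k-n}a_{k-n}.$$

This is the tail of a convergent series, so $\nu_n\to\nu$, as claimed.

It remains to treat $\sigma=\sigma_c$, which was left out in [5]. The mechanism resembles that of reducible Markov chains with two equal decay rates [18].

**Theorem 7.** *Let $S$ be mixing and of finite type, and let $\rho=g\,d^{\sigma_c-1}$ with $g$ positive and Hölder. Then $Z_n\sim c_0n\theta^n$ with $c_0>0$, and $\rho$ is attracted to $\mu_1$. If $x$ is drawn from $\mu$ conditioned on $I^{(n)}$, then for every continuous $A$*

$$\frac1n\sum_{j<n}A(f^jx)\ \to\ \tau\int A\,d\nu_S+(1-\tau)\int A\,d\nu_1\quad\text{in distribution},\tag{27}$$

*where $\tau$ is uniformly distributed on $[0,1]$.*

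Here $e^P=\theta$, and (19) gives $m_n\asymp\theta^n$. Since $s_k=Lv_{k-1}-v_k$, the functions $\theta^{-k}s_k$ converge in $L^1$. They are bounded in Hölder norm, so they converge uniformly. Hence $\theta^{-k}\ell(s_k)\to c_0$.

By (19) the left side of (11) is at least $c\theta^n$, and $\ell(s_k)\asymp b_k$. Thus $c_0>0$. Equation (3) then gives

$$\mu(E_k\cap I^{(n)})=\int L^{n-k}s_k=\theta^n[c_0+o(1)]\qquad(k\to\infty,\ n-k\to\infty),$$

and this quantity is always $O(\theta^n)$. Summation over $k$ gives the asymptotics of $Z_n$ and condition (20). It also shows that $k/n$, where $k$ is the length of the exit word of a survivor, becomes uniformly distributed.

Write the itinerary of a survivor as $waw'$, where $wa$ is its exit word and $|w'|=n-k$. By (1), (7) and the bounds on $\nu_S$ and $\nu_1$,

$$\mu(I_{waw'})\le C|I_w|^{\sigma_c}|I_{w'}|\le C\theta^n\nu_S(I_w)\,\nu_1(I_{w'}).$$

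Given $k$, with $k$ and $n-k$ large, the law of $(w,w')$ is therefore bounded by a constant times the product of $\nu_S$ and $\nu_1$. Time averages of $A$ vary by $o(1)$ within long cylinders. The ergodic theorem thus shows that the averages over the two parts of the trajectory converge in probability to $\int A\,d\nu_S$ and $\int A\,d\nu_1$. This proves (27).

At the threshold, the present position of a survivor is distributed as in the normal state. Its history, however, has spent a random positive fraction of the time in the critical one.

## VI. EXAMPLES

Consider the tent map with $\phi_0(x)=x/(2R)$ and $\phi_1(x)=1-x/(2R)$, where $R>1$. Here $\kappa_1=\log R$ and $\lambda=\log2R$. If $S$ has topological entropy $K_S$, then $P(\sigma)=K_S-\sigma\log2R$. Hence

$$D=\frac{K_S}{\log2R},\qquad\sigma_c=\frac{K_S+\log R}{\log2R},\qquad\kappa_\sigma=\sigma\log2R-K_S\quad(D<\sigma<\sigma_c).$$

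Let $S$ be the set of points whose itineraries contain no $l$ consecutive symbols $1$. It is mixing and of finite type. For $l=1$ it is the fixed point, and the values of [5] are recovered. For $l=2$ it is a Cantor set with $K_S=\log[(1+\sqrt5)/2]$. The natural measure of every $\mu_\sigma$ is then the measure of maximal entropy on $S$, so these critical states are themselves chaotic.

As $l\to\infty$ we have $K_S\to\log2$, and so $\sigma_c\to1$. A power singularity with an arbitrarily small exponent $1-\sigma$ can thus change the escape rate, if it lies on a large enough part of the repeller.

Next take $S=\{0\}$ and $\rho=x^{\sigma-1}[\log(2/x)]^\delta$. By Theorem 4, for every real $\delta$ the limit is $\mu_\sigma$ if $0<\sigma<\sigma_c$, and $\mu_1$ if $\sigma\ge\sigma_c$. For $\sigma=0$ and $\delta<-1$ it is the point mass at $0$.

Finally, let

$$F(x)=x^\sigma\exp[\epsilon\sin(\Omega\log x)],\qquad0<\epsilon\Omega<\sigma<\sigma_c.$$

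The density is tame, and by (10) the escape rate is $\sigma\log2R$ for every $\Omega$. If $\Omega\log2R$ is a multiple of $2\pi$, then $F$ is a profile, and the iterates converge to a log-periodic state different from $\mu_\sigma$.

For all other $\Omega$, the ratio $F(\phi_0x)/F(x)$ has no limit at $0$, which excludes case (ii) of Theorem 4. Case (i) is excluded because $U(x)\asymp x^{\sigma-\sigma_c}$ near $0$. The ensemble then has a well-defined escape rate but no limiting state.
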